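\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Sharp Spectral Condition for the $k$-Core \\ of Percolated Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the edges of a regular graph of large degree $d$ are kept independently with probability $c/d$, any constant spectral gap forces the giant component to have the same density as in the random graph $G(n,c/n)$. For the $k$-core with $k\ge3$, the corresponding question has been open for sparse expanders.

In this paper, we determine how much spectral expansion the $k$-core needs. The Pittel--Spencer--Wormald law holds on all $d$-regular graphs with second eigenvalue at most $\rho d$, as $d\to\infty$, if and only if $\rho$ is at most an explicit constant. For $k=3$, this constant is about $0.878$. For larger $\rho$, we find the exact worst-case threshold, which increases to the $(k-1)$-orientability threshold as $\rho\to1$. We also show that no local algorithm can estimate the size of the $k$-core on weak expanders, which answers a question of Borgs and Zhao.
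\end{abstract}

\section{Introduction}

The $k$-core of a graph is its largest subgraph of minimum degree at least $k$. For $k\ge3$, a $k$-core of linear size appears suddenly in $G(n,c/n)$ when $c$ passes a constant $c_k$, and its size is predicted by a Poisson branching process~\cite{PSW}. This law has been extended to other random graph models~\cite{JL,Riordan}.

It is natural to ask which deterministic graphs behave in the same way under bond percolation. For the giant component, pseudo-random graphs do~\cite{FKM}, and far weaker expansion is enough~\cite{DEKK}. Expansion also determines the size of the $2$-core~\cite{KLS,BZ}. For $k\ge3$, the law is known for convergent sequences of dense graphs, including quasi-random ones~\cite{BCZ}, and cores are studied through local limits in~\cite{DPS}. We know of no such result for sparse $(n,d,\lambda)$-graphs, even with $\lambda=o(d)$. Borgs and Zhao~\cite{BZ} ask whether their theorem on weak expanders extends to $k\ge3$.

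The obstacle is that the core can be metastable, so that a traveling front destroys it. In coding theory this effect is called threshold saturation~\cite{KRU11}, and it lets spatially-coupled hypergraphs be peeled up to the orientability threshold~\cite{Walzer}. Similar fronts appear in network games~\cite{Peski} and in regular graphs whose random subgraphs have unexpectedly small degeneracy~\cite{BKN}.

In this paper, we find the exact amount of spectral expansion that stops such fronts. We define an explicit function $\rho_k(c)$ and prove two matching results for $d\to\infty$. If the normalized second eigenvalue is below $\rho_k(c)$, then the $k$-core has the predicted size, for any number of vertices (Theorem~\ref{thm:survive}). Above $\rho_k(c)$, there are regular expanders in which the $k$-core has $o(n)$ vertices (Theorem~\ref{thm:destroy}).

Both proofs use a potential function of the kind introduced for coupled recursions in~\cite{Yscalar,Yvector}. In the first, the spectral gap creates a barrier in the potential. The main step is an exchange identity which shows that random peeling on an arbitrary regular graph must respect this barrier. The second proof combines the shift argument of~\cite{Yscalar,Yvector,KRU12} with a network of two-ended chains of the type used in~\cite{BKN}.

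\section{Potentials and the Critical Eigenvalue}

In this section, we define the critical eigenvalue and show that a smaller second eigenvalue produces a barrier.

\subsection{Notation}

The integer $k\ge3$ is fixed. The host graph $G$ is simple and $d$-regular, with vertex set $V$ of size $n$. Its adjacency matrix divided by $d$ is denoted by $P$, and $\lambda_2$ is the second largest eigenvalue of $P$. We call $G$ an $(n,d,\lambda)$-graph if all eigenvalues of $dP$ but the largest have absolute value at most $\lambda$.

The random subgraph $G_p$ keeps each edge independently with probability $p$, and the kept edges are called \emph{open}. For $S\subseteq V$, we write $e(S)$ for the number of open edges in $S$ and $\deg_S(v)$ for the number of open edges from $v$ to $S$. Unless stated otherwise, limits are taken with $d\to\infty$ and $pd\to c$. We write w.h.p.\ for ``with probability tending to one'' and $o_p(1)$ for a quantity that tends to zero in probability.

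For $y,z\in\mathbb{R}^V$, we let $\overline{z}=\frac1n\sum_vz_v$ and $\ip{y}{z}=\frac1n\sum_vy_vz_v$. Products and scalar functions act on vectors coordinatewise. Finally, $\pi_j(\mu)$ is the probability that a Poisson variable of mean $\mu$ is at least $j$.

\subsection{Scalar Potential}

\begin{definition}
Let $f(y)=\pi_{k-1}(cy)$ for $y\ge0$. For $z\in[0,1]$, the \emph{scalar potential} is
\[
U(z)=F(z)-\frac{z^2}{2},\qquad F(z)=\int_0^zf^{-1}(u)\,du .
\]
\end{definition}

The function $F$ is strictly convex. Since $\mu\pi_{k-1}'(\mu)=(k-1)\pi_k'(\mu)$, it satisfies
\begin{equation}\label{eq:F}
cF(\pi_{k-1}(\mu))=(k-1)\pi_k(\mu).
\end{equation}

The map $f$ is strictly convex and then strictly concave, with $f(0)=f'(0)=0$. Let $c_k=\min_{\mu>0}\mu/\pi_{k-1}(\mu)$. For $c<c_k$, the only fixed point of $f$ is $0$. For $c>c_k$, there are two more, $x_-<x$, and $f'(x)<1$. They merge at $c=c_k$, and as $c$ grows, $x$ increases and $x_-$ decreases. The predicted density of the $k$-core is
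\[
\theta=\pi_k(cx).
\]

Since $U'(z)$ has the sign of $z-f(z)$, the potential increases on $[0,x_-]$, decreases on $[x_-,x]$, and increases on $[x,1]$. As a function of $c$, the value $U(x)$ is positive at $c_k$, has derivative $-F(x)/c$, and is eventually negative. Its unique zero $c_k^*$ is the $(k-1)$-orientability threshold of $G(n,c/n)$~\cite{CSW,FR}.

\begin{definition}
For $c\ge c_k$, the \emph{critical eigenvalue} is
\begin{equation}\label{eq:rho}
\rho_k(c)=\inf_{z\in[0,1]\setminus\{x\}}\frac{2\left[F(z)-F(x)-x(z-x)\right]}{(z-x)^2}.
\end{equation}
Given $\rho\in[0,1]$ and $a\ge0$, we let $\gamma=1-\rho$ and define the \emph{tilted potential}
\[
U_a(z)=U(z)+\gamma(z-a)^2/2 .
\]
\end{definition}

The quotient in~\eqref{eq:rho} equals $1+2(U(z)-U(x))/(z-x)^2$. Thus, $\rho>\rho_k(c)$ if and only if $U_x(z)<U_x(x)$ for some $z$. Any such $z$ lies in $[0,x_-)$, because $U\ge U(x)$ on $[x_-,1]$.

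\begin{lemma}\label{lem:rho}
The function $\rho_k$ is positive and continuous, and it is strictly increasing on $[c_k,c_k^*]$. Also, $\rho_k(c_k^*)=1$ and $\rho_k(c)>1$ for $c>c_k^*$.
\end{lemma}
\begin{IEEEproof}
Since $F'(x)=x$, the quotient in~\eqref{eq:rho} is positive. It extends to a continuous function of $(z,c)$ with value $F''(x)=1/f'(x)$ at $z=x$. This gives positivity and continuity. The shape of $U$ shows that $\rho_k(c)-1$ has the sign of $-U(x)$, which gives the last two claims.

Now let $c_k\le\hat c<c\le c_k^*$ and $\rho=\rho_k(c)$, and use hats for quantities defined at $\hat c$. The function $U_x$ attains its minimum at $x$ and also at some $z_0<x_-<\hat x$. The difference $\hat U_{\hat x}-U_x$ has derivative $(c/\hat c-1)F'+\gamma(x-\hat x)$, so it is strictly increasing. Hence,
\[
\hat U_{\hat x}(\hat x)-\hat U_{\hat x}(z_0)>U_x(\hat x)-U_x(z_0)\ge0,
\]
and $\rho_k(\hat c)<\rho$.
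\end{IEEEproof}

\subsection{Graph Potential}

\begin{definition}[cf.~\cite{Yvector}]
For $z\in[0,1]^V$, the \emph{graph potential} of the recursion $z\mapsto f(Pz)$ is
\[
U_G(z)=\overline{F(z)}-\tfrac12\ip{z}{Pz}.
\]
\end{definition}

\begin{lemma}\label{lem:barrier}
Let $c>c_k$ and let $\rho\in[0,1]$ satisfy $\rho<\rho_k(c)$. There is an $\eta_0>0$ such that, for every $G$ with $\lambda_2\le\rho$ and every $z$ with $|\overline z-x|\le\eta_0$, we have $U_G(z)\ge U(\overline z)$.
\end{lemma}
\begin{IEEEproof}
Let $W(u)=F(u)-\rho u^2/2$. By~\eqref{eq:rho}, $W$ exceeds its tangent at $x$ by at least $(\rho_k(c)-\rho)(u-x)^2/2$, and $W''(x)>0$. Therefore, the tangent at any point close enough to $x$ lies below $W$ on all of $[0,1]$. This follows from convexity near $x$ and from compactness elsewhere. Averaging over the coordinates gives $\overline{W(z)}\ge W(\overline z)$. Since
\begin{equation}\label{eq:spectral}
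\ip{z}{Pz}\le\rho\ip{z}{z}+\gamma\,\overline z^{\,2},
\end{equation}
we get $U_G(z)\ge W(\overline z)-\gamma\overline z^{\,2}/2=U(\overline z)$.
\end{IEEEproof}

\section{Survival of the Core}

We now show that peeling cannot cross the barrier of Lemma~\ref{lem:barrier}. Throughout this section $c>c_k$. No expansion is assumed until Theorem~\ref{thm:survive}.

\subsection{Local Approximation}

Let $K_0=V$ and $K_{t+1}=\{v\in K_t:\deg_{K_t}(v)\ge k\}$. These sets decrease to the $k$-core. Let $x_0=1$ and $x_{t+1}=f(x_t)$, so that $x_t\downarrow x$.

The expected number of open paths of bounded length between two given vertices is $O(1/d)$. Hence, the depth-$t$ neighborhoods of any two distinct vertices converge, uniformly, to independent Poisson$(c)$ branching processes. On such a tree, a vertex with one extra permanent neighbor survives $t$ rounds with probability $x_t$. By Chebyshev's inequality, for fixed $t\ge1$,
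\begin{equation}\label{eq:local}
\frac{|K_t|}{n}\to\pi_k(cx_{t-1}),\qquad\frac{e(K_t)}{n}\to\frac{cx_t^2}{2}
\end{equation}
in probability. In particular, the $k$-core has at most $(\theta+o_p(1))n$ vertices.

We will track the quantity
\[
\Phi(S)=e(S)-(k-1)|S|,
\]
which does not decrease when a vertex with $\deg_S(v)<k$ is deleted. By~\eqref{eq:F} and~\eqref{eq:local}, the limit of $\Phi(K_t)/n$ tends to $-cU(x)$ as $t\to\infty$.

The squared open degrees have total expectation $O(n)$. So the maximum open degree is $o_p(n)$, and any set of $o_p(n)$ vertices meets $o_p(n)$ open edges.

\subsection{Peeling with Reserves}

We give a few vertices some extra degree. These vertices will act as probes of the peeling process.

\begin{definition}
Let $\delta=1/\log d$ and $\tau=\sqrt\delta$. Independently of each other and of $G_p$, the vertices receive \emph{reserves} $b_v\in\{0,\dots,k\}$ with $\Pr(b_v\ge j)=\delta^j$ for $0\le j\le k$. For $S\subseteq V$, let $\sigma(S)=P\one_S$. A vertex $v\in S$ is \emph{heavy} in $S$ if
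\[
\deg_S(v)+b_v\one\{\sigma_v(S)\ge\tau\}\ge k,
\]
and \emph{light} otherwise. The \emph{assisted core} is the largest set in which every vertex is heavy.
\end{definition}

\begin{lemma}\label{lem:reserve}
There is a $q=o(1/d)$ such that the size of the $k$-core of $G_{p+2q}$ stochastically dominates the size of the assisted core of $G_p$.
\end{lemma}
\begin{IEEEproof}
Let $J=\lfloor\tau d/k\rfloor-1$ and define $q$ by $1-(1-q)^J=\delta$. Then $q=O(\sqrt\delta/d)$. Given $G_p$, turn each orientation of each closed edge into an arc independently with probability $q$. Peel in rounds, counting the arcs from $v$ into the current set toward the degree of $v$. The final set lies in the $k$-core of the union of $G_p$ with the edges under the arcs, and this union is dominated by $G_{p+2q}$.

As in~\cite{KKT}, we replace the arcs by thresholds. Give each $v$ an independent Bernoulli$(q)$ sequence. Replace the number of arcs from $v$ into $S$ by the sum of the first $j_v(S)$ terms, where $j_v(S)$ is the number of closed edges from $v$ to $S$. Along any fixed decreasing sequence of sets, these counts have the same joint law in both models. So the two peeling processes have the same law.

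Cut the sequence of $v$ into blocks of length $J$. Let $b_v$ be the largest $j\le k$ such that each of the first $j$ blocks contains a one. These variables have the law of the reserves. If $\deg_S(v)<k$ and $\sigma_v(S)\ge\tau$, then $j_v(S)\ge kJ$, so the count at $v$ is at least $b_v$. Thus, the assisted core survives in the second model.
\end{IEEEproof}

\begin{definition}\label{def:stop}
Fix $\eta\in(0,\theta)$. Starting from $V$, peel in rounds. In each round, the vertices that were light at its start are deleted one at a time in a fixed order. Stop as soon as at most $(\theta-\eta)n$ heavy vertices remain, and call this event $\Ec$. If it never occurs, stop when no light vertex remains.

From now on, $S$ is the final set, $H$ is its set of heavy vertices, and $\sigma=\sigma(S)$. We also define
\begin{align*}
S^\circ&=\{v\in S:\sigma_v\ge\tau\},\qquad\ell_v=\deg_{S^\circ}(v),\\
H'&=\{v\in S^\circ:\ell_v+b_v\ge k\}\subseteq H .
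\end{align*}
\end{definition}

Let $j^+=\min\{j+1,k\}$ and $\omega_v=\one\{b_v\ge1\}/\delta$. The variable $b_v^+$ has the law of $b_v$ conditioned on $b_v\ge1$. In other words, its law has density $\omega_v$ with respect to the law of $b_v$.

\begin{lemma}\label{lem:exchange}
Consider an outcome in which the edge $uv$ is open. Form a second outcome by closing $uv$ and replacing $b_u,b_v$ by $b_u^+,b_v^+$. If $u,v\in S^\circ$ in either outcome, then both outcomes have the same $S$, $H$, $H'$, and value of $\one_\Ec$.
\end{lemma}
\begin{IEEEproof}
Suppose $u,v\in S^\circ$ in one outcome. Every set visited by that run contains $u$ and $v$, and the reserves of both vertices count in it. So the lost edge and the gained reserve cancel in the test for being heavy. If a reserve was already $k$, the test is passed in both outcomes. No other vertex is affected. By induction, the two runs agree step by step. The same cancellation applies to $H'$.
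\end{IEEEproof}

We call the operation in Lemma~\ref{lem:exchange}, with $u,v\in S^\circ$, an \emph{exchange}.

\subsection{The Law of the Stopped Process}

\begin{definition}
A \emph{test vector} is a random $g\in\mathbb{R}^V$ with the following two properties.
\begin{enumerate}
\item[i)] We have $g=\psi(P\xi^1,\dots,P\xi^r)$ for a deterministic function $\psi$ and arbitrary random vectors $\xi^i$. Here, $r$ and $\sup|\psi|$ are $O(1)$, while the Lipschitz constant of $\psi$ and all entries of the $\xi^i$ are $O(\log d)$.
\item[ii)] An exchange alters each coordinate of $g$ by $o(1)$, uniformly.
\end{enumerate}
We write $X\approx X'$ if $\E\ip{g}{X-X'}\to0$ for every test vector $g$.
\end{definition}

Products of test vectors are test vectors. The next lemma uses only that $\operatorname{tr}P^2=o(n)$ at a polynomial rate in $d$, in the spirit of the mean-field condition of~\cite{BM}.

\begin{lemma}\label{lem:net}
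We have $\delta^{-k}\one\{b=k\}\approx1$.
\end{lemma}
\begin{IEEEproof}
Since $\operatorname{tr}P^2=n/d$, at most $n/\sqrt d$ eigenvalues of $P$ exceed $d^{-1/4}$ in absolute value. We use the norm given by $\ip{\cdot}{\cdot}$. Projecting onto the corresponding eigenvectors shows that $\{P\xi:\|\xi\|\le R\}$ has a $2Rd^{-1/4}$-net of size at most $(3d^{1/4})^{n/\sqrt d}$. Hence, a test vector $g$ is always within $O(d^{-1/4}\log^2d)$ of one of $\exp(O(nd^{-1/2}\log d))$ deterministic bounded vectors.

By Hoeffding's inequality, the inner product of each of these with $\one\{b=k\}-\delta^k$ exceeds $d^{-1/5}$ in absolute value with probability $\exp(-\Omega(nd^{-2/5}))$. Since $n>d$, a union bound gives
\[
\E\,\big|\ip{g}{\one\{b=k\}-\delta^k}\big|=O(d^{-1/5})=o(\delta^k).
\]
This proves the lemma.
\end{IEEEproof}

Let $\chi_v$ be $0$ if $\sigma_v\le\tau$, $1$ if $\sigma_v\ge2\tau$, and linear in $\sigma_v$ in between. Define
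\begin{gather*}
\mu=c\min\{2,P(\omega\one_{S^\circ})\},\\
\nu=\chi\one_{H'},\qquad z=\chi\pi_{k-1}(\mu).
\end{gather*}
An exchange fixes $\chi$ and $\nu$ and alters $\mu_v$ by $O(1/(\delta d))$. In particular, $\chi$ and $\mu$ are test vectors.

The variable $(P\omega)_v$ has mean $1$ and variance at most $1/(\delta d)$, and it is independent of $b_v$ and $G_p$. So the truncation in $\mu$, and a similar one below, alter the expectations that we consider by $o(1)$.

\begin{lemma}\label{lem:poisson}
We have $\nu\approx\chi\pi_k(\mu)$ and $\omega\nu\approx z$.
\end{lemma}
\begin{IEEEproof}
For $0\le j\le k$ and $i\ge0$, let
\[
X^{j,i}_v=\frac{\one\{v\in S^\circ,\ b_v=j,\ \ell_v=i\}}{\Pr(b_v=j)}.
\]
For $i\ge1$, the product $iX_v^{j,i}$ counts open edges from $v$ to $S^\circ$. We apply Lemma~\ref{lem:exchange} to each of them. For a test vector $g$, this shows that $\E[g_v\,iX_v^{j,i}]$ equals
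\begin{multline*}
\frac{p}{1-p}\sum_{u\sim v}\E\big[g_v\omega_u\one\{uv\text{ closed},\ u,v\in S^\circ,\\
\ell_v=i-1\}\,\big|\,b_v=j^+\big]+o(1),
\end{multline*}
where the sum is over the neighbors of $v$ in $G$. Dropping the condition that $uv$ is closed costs $O(p^2d)=o(1)$. Therefore,
\[
iX^{j,i}\approx\mu X^{j^+,i-1}.
\]
Iterating this relation gives
\begin{equation}\label{eq:iter}
X^{j,i}\approx\frac{\mu^i}{i!}X^{k,0}\qquad\text{whenever }i+j\ge k .
\end{equation}
It can be summed over $i$. Indeed, $\mu\le2c$, and $\E\sum_{i>i_0}X_v^{j,i}$ is at most the probability that $v$ has more than $i_0$ open edges.

A vertex with $b_v=k$ and $\sigma_v\ge\tau$ is never light, so it belongs to $S^\circ$. Hence, $\chi\sum_iX^{k,i}=\chi\delta^{-k}\one\{b=k\}$. Lemma~\ref{lem:net} and~\eqref{eq:iter} now give $\chi e^{\mu}X^{k,0}\approx\chi$. Multiplying by the test vector $e^{-\mu}$ and using~\eqref{eq:iter} again, we obtain
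\[
\chi\sum_{i\ge k-j}X^{j,i}\approx\chi\pi_{k-j}(\mu).
\]
The vector $\nu$ is the sum of the left sides over $j$ with weights $\Pr(b_v=j)$. These weights tend to $1$ for $j=0$ and to $0$ otherwise. For $\omega\nu$, the weights are $\Pr(b_v=j)/\delta$ with $j\ge1$. These tend to $1$ for $j=1$ and to $0$ otherwise.
\end{IEEEproof}

\begin{lemma}\label{lem:energy}
We have $|H|/n=\overline{\chi\pi_k(\mu)}+o_p(1)$ and
\begin{equation}\label{eq:energy}
\E\left[\one_\Ec\left(\Phi(H)/n+cU_G(z)\right)\right]\le o(1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Call an edge inside a set $A$ \emph{thin} if it has an endpoint $v$ with $\sigma_v(A)<2\tau$. For fixed $A$, the host has at most $2\tau dn$ thin edges. For any $\eps>0$, the probability that at least $\eps n$ of them are open is at most $(O(\tau/\eps))^{\eps n}$. A union bound over the $2^n$ sets shows that $S$ has $o_p(n)$ open thin edges.

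Every $v\in H$ with $b_v=0$ and $\nu_v<1$ meets an open thin edge of $S$. So $\nu$ and $\one_H$ differ at only $o_p(n)$ vertices, and
\[
|H|=n\overline\nu+o_p(n),\qquad e(H)=\sum_{uv\text{ open}}\nu_u\nu_v+o_p(n).
\]
The constant vector whose entries equal $\overline\nu-\overline{\chi\pi_k(\mu)}$ is a test vector, because $P$ fixes constants. Using it in Lemma~\ref{lem:poisson} shows that this difference tends to zero in $L^2$. This proves the first claim.

Let $\zeta=\omega\nu$. Applying Lemma~\ref{lem:exchange} to each edge gives
\begin{align*}
\E\Big[\one_\Ec\sum_{uv\text{ open}}\nu_u\nu_v\Big]
&=\frac{p}{1-p}\,\E\Big[\one_\Ec\sum_{uv\text{ closed}}\zeta_u\zeta_v\Big]\\
&\le\frac{cn}{2}\,\E\big[\one_\Ec\ip{\zeta}{P\zeta}\big]+o(n).
\end{align*}
Next, $\ip{\zeta}{P\zeta}-\ip{z}{Pz}=\ip{P(\zeta+z)}{\zeta-z}$. Lemma~\ref{lem:poisson}, with the test vector $\one_\Ec\min\{3,P(\zeta+z)\}$, therefore lets us replace $\zeta$ by $z$ in the last expectation. Finally,~\eqref{eq:F} and convexity give $(k-1)\chi\pi_k(\mu)\ge cF(z)$. The $o_p(n)$ errors are $O(n)$ in $L^2$, so they are $o(n)$ in expectation, and~\eqref{eq:energy} follows.
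\end{IEEEproof}

\begin{lemma}\label{lem:early}
We have $\Phi(H)/n\ge-cU(x)-o_p(1)$ and $\overline{(\mu-cx)_+}=o_p(1)$.
\end{lemma}
\begin{IEEEproof}
Fix $t$. Let $\tilde K_t$ be the set left after $t$ rounds of peeling with reserves, without stopping. Let $K_t^+$ be the corresponding set when reserves always count. Then $K_t\subseteq\tilde K_t\subseteq K_t^+$. Since $\delta\to0$, the local approximation gives $|K_t^+\setminus K_t|=o_p(n)$.

During the first $t$ rounds, all vertices of $K_{t+1}$ are heavy. By~\eqref{eq:local}, it follows that $S\subseteq\tilde K_t$ w.h.p. One passes from $\tilde K_t$ to $S$, and then to $H$, by deleting vertices of open degree less than $k$. Hence, $\Phi(H)\ge\Phi(K_t)-o_p(n)$.

Given that two vertices have positive reserves, both reserves equal $1$ w.h.p. So the local approximation and a second moment computation give $(P(\omega\one_{K_t^+}))_v\to x_t$ in $L^2$, uniformly in $v$. Since $S^\circ\subseteq K_t^+$ w.h.p., we get $\overline{(\mu-cx_t)_+}=o_p(1)$. Both claims follow by letting $t\to\infty$.
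\end{IEEEproof}

\begin{theorem}\label{thm:survive}
Let $c>c_k$ and let $\rho\in[0,1]$ satisfy $\rho<\rho_k(c)$. For any sequence of $d$-regular graphs with $d\to\infty$ and $\lambda_2\le\rho$, and for $pd\to c$, the $k$-core of $G_p$ has $(\theta+o_p(1))n$ vertices.
\end{theorem}
\begin{IEEEproof}
The upper bound follows from~\eqref{eq:local}. If $\Ec$ does not occur, then the assisted core has more than $(\theta-\eta)n$ vertices. By Lemma~\ref{lem:reserve}, applied with $p-2q$ in place of $p$, it suffices to show that $\Pr(\Ec)\to0$ for every small $\eta>0$.

A single deletion can only make light the open neighbors of the deleted vertex and the $o_p(n)$ vertices with positive reserve. So, on $\Ec$, we have $|H|=(\theta-\eta)n+o_p(n)$. Let $y=\pi_{k-1}(\mu)$ and $\eta'=(k-1)\eta/c$. Lemma~\ref{lem:energy} and~\eqref{eq:F} give, on $\Ec$,
\[
F(x)-\overline{\chi F(y)}=\eta'+o_p(1).
\]
At every coordinate where $y\le x$, convexity and $F(0)=0$ imply
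\[
\frac{F(x)}{x}(x-\chi y)\le F(x)-\chi F(y)\le x(x-\chi y).
\]
By Lemma~\ref{lem:early}, replacing $y$ by $\min\{y,x\}$ alters the averages of these terms by $o_p(1)$. Since $z=\chi y$, we obtain, on $\Ec$,
\[
\frac{\eta'}{x}-o_p(1)\le x-\overline z\le\frac{x\eta'}{F(x)}+o_p(1).
\]

For small $\eta$, this confines $\overline z$ to a compact subinterval of $(x_-,x)$ on which Lemma~\ref{lem:barrier} applies. So there is a constant $\Delta>0$ such that $U_G(z)\ge U(x)+\Delta$ on $\Ec$, outside an event of probability $o(1)$. Both $\Phi(H)/n$ and $U_G(z)$ are bounded below. By Lemma~\ref{lem:early}, the left side of~\eqref{eq:energy} is therefore at least $c\Delta\Pr(\Ec)-o(1)$. Thus, $\Pr(\Ec)\to0$.
\end{IEEEproof}

\section{Destruction of the Core}

In this section, $c_k<c<c_k^*$ and $\rho_k(c)<\rho<1$. We build expanders in which a fraction $\rho$ of the edges form long chains and the remaining edges are random. Vectors that vary slowly along the chains then nearly attain equality in~\eqref{eq:spectral}.

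\subsection{Coupled Recursion}

Suppose that the random edges lead to surviving vertices with probability at most $a$. The chains are then governed by the map $f_a(y)=f(\rho y+\gamma a)$. Its fixed points are the stationary points of $U_a$, because
\begin{equation}\label{eq:tilt}
U_a'(z)=f^{-1}(z)-\rho z-\gamma a=\rho\left(f_a^{-1}(z)-z\right).
\end{equation}
By analyticity, there are finitely many of them.

\begin{definition}
A pair $(a,\beta)$ with $a>0$ and $\beta\in(0,1)$ is \emph{admissible} if $f_a(\beta)<\beta$ and $U_a(y)>U_a(\beta)$ at every fixed point $y>\beta$ of $f_a$.
\end{definition}

\begin{lemma}\label{lem:ladder}
Let $\beta_0=x$. For every $\eps>0$, there are admissible pairs $(a_j,\beta_j)$, $1\le j\le j_0$, with $a_j>\beta_{j-1}$ and $\beta_{j_0}<\eps$.
\end{lemma}
\begin{IEEEproof}
Let $Z(a)<1$ be the largest minimizer of $U_a$ on $[0,1]$. Since $a$ and $z$ interact only through the term $-\gamma az$, the function $Z$ is non-decreasing. It is also upper semicontinuous. The pair $(a,\beta)$ is admissible whenever $\beta$ is slightly larger than $Z(a)$.

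Let $\alpha\le x$ be the infimum of the values $\beta_{j_0}$ that can be reached by such sequences. Extending a nearly optimal sequence by one step shows that $\alpha\le Z(\alpha)$. Also, $Z(\alpha)\le Z(x)<x_-$, because $\rho>\rho_k(c)$. If $z=Z(\alpha)$ were positive, then $U'(z)=\gamma(\alpha-z)\le0$. But $U'>0$ on $(0,x_-)$. Hence, $\alpha=0$.
\end{IEEEproof}

For a sequence $y$ indexed by $\mathbb{Z}$, let
\[
(My)_i=\frac1{2w}\sum_{0<|j|\le w}y_{i+j}.
\]
The next lemma is a form of threshold saturation. Its proof follows the shift argument of~\cite{Yscalar,Yvector}, written as a summation identity as in~\cite{KRU12}.

\begin{lemma}\label{lem:wave}
Let $(a,\beta)$ be admissible and $h=\max\{\beta,f_a\}$. Consider the recursion
\[
y^{t+1}_i=h((My^t)_i),\qquad y_i^0=1,\qquad1\le i\le L,
\]
with $y_i=\beta$ for $i\le0$. For all large $w$, there is an $\ell_0$ such that the following hold for every $L$.
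\begin{enumerate}
\item[i)] If $y_i=\beta$ for $i>L$, then eventually $y^t_i=\beta$ for all $i$.
\item[ii)] If $y_i=1$ for $i>L$, then eventually $y^t_i=\beta$ for all $i\le L-\ell_0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In all cases, $y^t$ is non-increasing in $t$ and at least $\beta$. First take $L=\infty$. The limit $y$ is non-decreasing in $i$, and $y_\infty=\lim_{i\to\infty}y_i$ is a fixed point of $h$. Suppose that $y_\infty>\beta$, so that it is a fixed point of $f_a$.

Let $m=My$. Then $y_i\le h(m_i)$ for all $i$, and $0\le m_i-m_{i-1}\le1/(2w)$. The symmetry of $M$ gives
\[
\sum_i\frac{y_i+y_{i-1}}{2}(m_i-m_{i-1})=\frac{y_\infty^2-\beta^2}{2}.
\]
Since $h$ is non-decreasing, it follows that
\[
\int_\beta^{y_\infty}\!h\ge\sum_iy_{i-1}(m_i-m_{i-1})\ge\frac{y_\infty^2-\beta^2}{2}-\frac1{4w}.
\]
The integral also equals $y_\infty^2-\beta^2-\int_\beta^{y_\infty}f_a^{-1}$. By~\eqref{eq:tilt}, we get
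\[
U_a(y_\infty)-U_a(\beta)\le\frac{\rho}{4w},
\]
which contradicts admissibility for large $w$. So $y\equiv\beta$. Since $h=\beta$ near $\beta$, each coordinate reaches $\beta$ in finite time. Comparison with this recursion proves i).

For ii), let $t_0$ be the time at which coordinate $1$ reaches $\beta$ when $L=\infty$. Suppose that $y^t_i=\beta$ for all $i\le j$ and that $j+1+t_0w\le L$. Information travels at most $w$ positions per step. So comparison with the infinite recursion, shifted by $j$, gives $y^{t+t_0}_{j+1}=\beta$. Induction on $j$ proves ii) with $\ell_0=t_0w$.
\end{IEEEproof}

\subsection{Coupled Expanders}

The host must be exactly regular, so a front can only start from a rare fluctuation. As in~\cite{BKN}, each chain can be triggered from either end and can trigger two further chains.

\begin{definition}
Let $D=2w+1$, and let $L$ be a large multiple of $4$. A \emph{chain} has sites $1,\dots,L$, with $i$ and $j$ adjacent if $0<|i-j|\le w$. Let $I$ consist of the first $w(w+1)/2$ integers above $L/4$. The sites in $I\cup(I+L/2)$ are \emph{output sites}. For each $i\le L/2$ outside $I$, we add the \emph{spare edge} $\{i,i+L/2\}$.

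Take one chain for each element $g$ of the free group on $g_1,g_2$. Join each site in $I$ of chain $g$ to one of the first $w$ sites of chain $gg_1$, so that site $i$ receives $w+1-i$ edges. In the same way, join the sites in $I+L/2$ to the last $w$ sites of chain $gg_2$. These edges are \emph{outputs} of chain $g$ and \emph{inputs} of the receiving chain. The \emph{sources} of chain $g$ are $gg_1^{-1}$ and $gg_2^{-1}$.

Every site now has degree $D$. Replace each site by $N=\lfloor\rho d/D\rfloor$ vertices and each edge by a complete bipartite graph, and call the result $Y$. A \emph{gluing} is a $d$-regular graph formed from disjoint copies of $Y$ by adding $d-DN$ \emph{long edges} at every vertex, in such a way that contracting the copies gives a tree.
\end{definition}

\begin{lemma}\label{lem:gluing}
For every $\eps>0$, there are $w$ and $L$ such that the following holds for all large $d$. In every gluing percolated with $p=c/d$, each vertex lies in the $k$-core with probability less than $\eps$.
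\end{lemma}
\begin{IEEEproof}
Take the pairs from Lemma~\ref{lem:ladder}. Choose $w$ so large that Lemma~\ref{lem:wave} applies to all of them and
\begin{equation}\label{eq:slack}
2/D<\gamma(a_j-\beta_{j-1})\qquad\text{for all }j .
\end{equation}
Then choose $L$ with $L/4\ge|I|+w+\ell_0$, where $\ell_0$ is the largest of the constants from Lemma~\ref{lem:wave}.

Give each edge of each copy of $Y$ a Poisson number of parallel open copies, with mean $-\log(1-p)$. This can only enlarge the core. The mean number of open edges from a vertex to an adjacent site tends to $\kappa=c\rho/D$.

Say that $u$ \emph{supports} the long edge $uv$ if $u$ lies in the $k$-core of its side of this edge when its degree is raised by one. Let $\alpha_d$ be the supremum of the probability of this event over all gluings and all such $u$ and $v$. A vertex of the core supports all its long edges, so it suffices to show that $\limsup\alpha_d\le\beta_{j_0}$. The local approximation gives $\limsup\alpha_d\le x=\beta_0$. We assume that $\limsup\alpha_d\le\beta_{j-1}$ and prove the same bound with $\beta_j$. Write $(a,\beta)=(a_j,\beta_j)$.

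\emph{Reduction to one copy.} The long edges leaving a copy of $Y$ lead to disjoint branches. Only those that are open and supported from outside can contribute to the core. So we may replace them by independent Binomial$(d-DN,p\alpha_d)$ bonuses added to the degrees.

Define sets $C^r(g)$ recursively. Let $C^0(g)$ be all vertices of chain $g$. Let $C^{r+1}(g)$ be the largest subset of the chain in which every vertex has degree at least $k$, counting
\begin{itemize}
\item open edges inside the subset, and the bonus;
\item all open output edges;
\item open input edges that start in the set $C^r$ of a source.
\end{itemize}
By induction, $C^r(g)$ contains every core vertex of chain $g$. Call $g$ \emph{$r$-low} if, at each output site, at most $(\beta+1/D)\kappa N$ open output edges start in $C^r(g)$. Let $q_r$ be the probability of this event. Then $q_0>0$, because all output edges may be closed.

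The chains upstream of $g$ form a binary tree, so its two sources are $r$-low independently. Moreover, the set $C^r$ of a source depends on its output edges only through their number at each of its vertices. Condition on these numbers and on everything else that determines the two sets. Then the input edges of $g$ land independently and uniformly in their prescribed sites. The other edges and the bonuses of $g$ are unaffected.

\emph{Propagation.} Suppose that the source at the first end of $g$ is $r$-low. Add counted input edges at that end until the allowed number is reached, and never delete the vertices of the last $w$ sites. Both changes enlarge $C^{r+1}(g)$. As $d\to\infty$, the bounded neighborhoods of any two vertices converge to independent multi-type Poisson trees, uniformly in the conditioning and in $r$.

Let $y_i^t$ be the limit superior of the probability that a vertex at site $i$ survives $t$ rounds when its degree is raised by one. Put $y_i=\beta$ for $i\le0$. For $i\le L-w$,
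\begin{equation}\label{eq:DE}
y_i^{t+1}\le f\left(\rho(My^t)_i+\frac2D+\gamma\beta_{j-1}\right)\le h((My^t)_i).
\end{equation}
One term $1/D$ covers the spare or output edges. The other covers the excess of the inputs over $\beta$. The second inequality is~\eqref{eq:slack}.

By part ii) of Lemma~\ref{lem:wave}, with $L-w$ in place of $L$, there is a fixed $t$ with $y^t_i\le\beta$ at all output sites. The number of open output edges that start at survivors in such a site has mean at most $(\beta+o(1))\kappa N$ and variance $o(N^2)$. So $g$ is $(r+1)$-low with conditional probability at least $1-\eps_d$, where $\eps_d\to0$ does not depend on $r$. The same holds if the other source is $r$-low. Therefore,
\[
q_{r+1}\ge(1-\eps_d)\left(1-(1-q_r)^2\right).
\]
The right side is an increasing concave function of $q_r$ with a positive fixed point $1-O(\eps_d)$. Since $q_0>0$, we get $\liminf_{r\to\infty}q_r\ge1-O(\eps_d)$.

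\emph{Conclusion.} For a suitable $r=r(d)$, both sources of $g$ are $r$-low w.h.p. In that case,~\eqref{eq:DE} holds at all sites, with boundary value $\beta$ at both ends. By part i) of Lemma~\ref{lem:wave}, any given vertex of $g$ lies in $C^{r+1}(g)$ with probability at most $\beta+o(1)$, even when its degree is raised by one. Raising this degree does not affect the upstream sets. Hence, $\limsup\alpha_d\le\beta$.
\end{IEEEproof}

\begin{theorem}\label{thm:destroy}
Let $c_k<c<c_k^*$ and $\rho>\rho_k(c)$. For every large $d$, there is an $(n,d,\rho d)$-graph $G$ such that, as $d\to\infty$, the $k$-core of $G_{c/d}$ has $o_p(n)$ vertices.
\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:gluing} with some $\rho'\in(\rho_k(c),\min\{\rho,1\})$ in place of $\rho$, and fix a large $d$. In each rooted gluing, the probability that the root survives $t$ rounds decreases to a limit below $\eps$. It depends only on a finite ball, and the rooted gluings form a compact space. So there is one $t$ for which it is below $\eps$ in every gluing.

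Repeat the construction of $Y$ with finite quotients of the free group whose Cayley graphs have girth tending to infinity. This gives $DN$-regular graphs $Y_n$ on an even number $n\to\infty$ of vertices. Let $R$ be a uniformly random $(d-DN)$-regular graph on the same vertices. As $n\to\infty$ with $d$ fixed, we have the following standard facts.
\begin{itemize}
\item W.h.p., all nontrivial eigenvalues of $R$ are at most $2\sqrt d$ in absolute value~\cite{Friedman}.
\item With probability bounded away from zero, $R$ shares no edge with $Y_n$~\cite{BC}.
\item The expected number of cycles of bounded length in $Y_n\cup R$ that use an edge of $R$ is $O(1)$. So, w.h.p., all but $o(n)$ balls of radius $t+1$ are balls of a gluing.
\end{itemize}

Fix an $R$ with all three properties and let $G=Y_n\cup R$. This graph is $d$-regular, and its nontrivial eigenvalues are at most $\rho'd+2\sqrt d\le\rho d$ in absolute value. For large $n$, the expected size of the $k$-core of $G_{c/d}$ is at most $2\eps n$. Letting $\eps\to0$ slowly with $d$ completes the proof.
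\end{IEEEproof}

\section{Applications}

In this section, we combine the two theorems and then transfer the construction to graphs of bounded average degree.

\subsection{The Worst-Case Threshold}

\begin{definition}
For $\rho\in[0,1]$, the \emph{spectral threshold} $c_k(\rho)$ is $c_k$ if $\rho\le\rho_k(c_k)$. Otherwise, it is the unique $c\in(c_k,c_k^*]$ with $\rho_k(c)=\rho$.
\end{definition}

\begin{corollary}
Let $\rho\in(0,1]$, and consider sequences of $d$-regular graphs with $d\to\infty$ and $\lambda_2\le\rho$. If $c>c_k(\rho)$, then the $k$-core of $G_{c/d}$ has $(\theta+o_p(1))n$ vertices for every such sequence. If $c<c_k(\rho)$, then it has $o_p(n)$ vertices for some such sequence.

In particular, the law of~\cite{PSW} holds for every such sequence and every $c>c_k$ if and only if $\rho\le\rho_k(c_k)$. The same statements hold for $(n,d,\rho d)$-graphs.
\end{corollary}
\begin{IEEEproof}
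The first claim follows from Lemma~\ref{lem:rho} and Theorem~\ref{thm:survive}. For the second, complete graphs suffice when $c<c_k$. Otherwise, apply Theorem~\ref{thm:destroy} at a point of $(c,c_k(\rho))$ and use monotonicity in $c$.
\end{IEEEproof}

\begin{remark}
Numerical evaluation of~\eqref{eq:rho} gives $\rho_3(c_3)\approx0.878$ and $\rho_4(c_4)\approx0.81$. Thus, for the $3$-core, a normalized spectral gap of about $0.122$ is necessary and sufficient. As the gap decreases from this value to zero, the worst-case threshold rises continuously from $c_3\approx3.351$ to $c_3^*\approx3.588$. Above $c_k^*$, the law holds for all regular graphs of growing degree.
\end{remark}

\subsection{Local Algorithms on Weak Expanders}

Borgs and Zhao~\cite{BZ} consider locally convergent, possibly random, graph sequences with bounded average degree and a weak form of edge expansion. They show that sampling bounded neighborhoods estimates the size of the $2$-core after percolation, except possibly at one value of $p$. The next result shows that this fails for every $k\ge3$.

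\begin{corollary}
There are two sequences of random graphs with the same local limit that, w.h.p., have bounded average degree and edge expansion bounded away from zero, and that satisfy the following. For all $p$ in a nonempty open interval, the expected densities of their $k$-cores after percolation stay a positive distance apart.
\end{corollary}
\begin{IEEEproof}
Fix $c_k<c'<c<c_k^*$, and let $\theta'$ be the value of $\theta$ at $c'$. Let $G$ be the graph from the proof of Theorem~\ref{thm:destroy} with $\eps=\theta'/4$. Let $C$ be a large constant, and let $R'$ be an independent random cubic graph on the same vertices. The two sequences are
\[
G_{C/d}\cup R'\qquad\text{and}\qquad G(n,C/n)\cup R',
\]
where $d\to\infty$ and $n$ grows fast enough in terms of $d$. Both converge locally to the tree in which each vertex has three edges of one kind and a Poisson$(C)$ number of another. Both inherit the edge expansion of $R'$.

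Let $c'/C<p<c/C$. After percolation, the second graph contains $G(n,c'/n)$, so its core has density at least $\theta'-o_p(1)$. The first is dominated by $G_{c/d}\cup R'_{c/C}$.

To bound its core, treat the edges of $R'$ as three more long edges at each vertex in Lemma~\ref{lem:gluing}. They add to each bonus a variable dominated by Poisson$(4c/C)$, which replaces $2/D$ by $2/D+4/C$ in~\eqref{eq:DE}. The initial bound $x$ becomes the largest fixed point of $y\mapsto f(y+4/C)$, which tends to $x$ as $C\to\infty$. Since~\eqref{eq:slack} is strict, the proof is otherwise unchanged for large $C$. So the expected density of this core is at most $2\eps=\theta'/2$.
\end{IEEEproof}

\section{Conclusions}

For bond percolation on regular graphs of growing degree, the function $\rho_k(c)$ separates the second eigenvalues that force the predicted $k$-core from those that allow it to vanish. This gives the worst-case threshold for every spectral gap, and it shows that the $k$-core is not a local quantity on expanders when $k\ge3$.

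The theorems do not cover the boundary case $\rho=\rho_k(c)$. The graphs in Theorem~\ref{thm:destroy} are very large compared with their degree, and their cores are shown to be of size $o(n)$ rather than empty. The exact spectral condition for a fixed degree remains open.

\begin{thebibliography}{99}

\bibitem{PSW}
B.~Pittel, J.~Spencer, and N.~Wormald, ``Sudden emergence of a giant $k$-core in a random graph,'' \emph{J. Combin. Theory Ser. B}, vol.~67, pp.~111--151, 1996.

\bibitem{JL}
S.~Janson and M.~J. Luczak, ``A simple solution to the $k$-core problem,'' \emph{Random Structures Algorithms}, vol.~30, pp.~50--62, 2007.

\bibitem{Riordan}
O.~Riordan, ``The $k$-core and branching processes,'' \emph{Combin. Probab. Comput.}, vol.~17, pp.~111--136, 2008.

\bibitem{FKM}
A.~Frieze, M.~Krivelevich, and R.~Martin, ``The emergence of a giant component in random subgraphs of pseudo-random graphs,'' \emph{Random Structures Algorithms}, vol.~24, pp.~42--50, 2004.

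\bibitem{DEKK}
S.~Diskin, J.~Erde, M.~Kang, and M.~Krivelevich, ``Percolation through isoperimetry,'' arXiv:2308.10267, 2023.

\bibitem{KLS}
M.~Krivelevich, E.~Lubetzky, and B.~Sudakov, ``Asymptotics in percolation on high-girth expanders,'' \emph{Random Structures Algorithms}, vol.~56, pp.~927--947, 2020.

\bibitem{BZ}
C.~Borgs and G.~Zhao, ``Locality via global ties: Stability of the 2-core against misspecification,'' arXiv:2304.06170, 2023.

\bibitem{BCZ}
E.~Bayraktar, S.~Chakraborty, and X.~Zhang, ``$k$-core in percolated dense graph sequences,'' arXiv:2012.09730, 2020.

\bibitem{DPS}
S.~Dhara, M.~Pandey, and L.~J. Schulman, ``Cascade surviving cores via local limits,'' arXiv:2609.16242, 2026.

\bibitem{KRU11}
S.~Kudekar, T.~J. Richardson, and R.~L. Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, pp.~803--834, 2011.

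\bibitem{Walzer}
S.~Walzer, ``Peeling close to the orientability threshold: Spatial coupling in hashing-based data structures,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2021.

\bibitem{Peski}
M.~P\k{e}ski, ``Random utility coordination games on networks,'' \emph{Theoretical Economics}, vol.~20, pp.~583--622, 2025.

\bibitem{BKN}
B.~Bukh, M.~Krivelevich, and B.~Narayanan, ``Colouring random subgraphs,'' arXiv:2312.08340, 2023.

\bibitem{Yscalar}
A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister, ``A simple proof of threshold saturation for coupled scalar recursions,'' in \emph{Proc. Int. Symp. Turbo Codes \& Iterative Inform. Proc.}, 2012.

\bibitem{Yvector}
A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister, ``A simple proof of threshold saturation for coupled vector recursions,'' in \emph{Proc. IEEE Inform. Theory Workshop}, 2012.

\bibitem{KRU12}
S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Wave-like solutions of general one-dimensional spatially coupled systems,'' arXiv:1208.5273, 2012.

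\bibitem{CSW}
J.~A. Cain, P.~Sanders, and N.~Wormald, ``The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2007.

\bibitem{FR}
D.~Fernholz and V.~Ramachandran, ``The $k$-orientability thresholds for $G_{n,p}$,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2007.

\bibitem{KKT}
D.~Kempe, J.~Kleinberg, and \'E.~Tardos, ``Maximizing the spread of influence through a social network,'' in \emph{Proc. ACM SIGKDD}, 2003.

\bibitem{BM}
A.~Basak and S.~Mukherjee, ``Universality of the mean-field for the Potts model,'' \emph{Probab. Theory Related Fields}, vol.~168, pp.~557--600, 2017.

\bibitem{Friedman}
J.~Friedman, ``A proof of Alon's second eigenvalue conjecture and related problems,'' \emph{Mem. Amer. Math. Soc.}, vol.~195, no.~910, 2008.

\bibitem{BC}
E.~A. Bender and E.~R. Canfield, ``The asymptotic number of labeled graphs with given degree sequences,'' \emph{J. Combin. Theory Ser. A}, vol.~24, pp.~296--307, 1978.

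\end{thebibliography}

\end{document}
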